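# The recovery threshold of the k-means SDP in the stochastic ball model, for any number of clusters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Draw $n$ points from each of $k$ unit balls in $\mathbb R^m$, using a rotation-invariant law with covariance $\sigma^2I$. Iguchi, Mixon, Peterson and Villar proved that the Peng–Wei semidefinite relaxation of $k$-means recovers the clusters when the centers are more than $2+k^2/m$ apart. Li, Li, Ling, Strohmer and Wei obtained $2+O(\sqrt{k/m})$, showed that $\Delta_0=1+\sqrt{1+2\sigma^2}$ is necessary, and conjectured that $2+O(1/m)$ suffices. We prove that $\Delta_0+Ce^{-cm}$ suffices for every $k$ and every arrangement of the centers. For the uniform law on the ball or the sphere, we locate the threshold at $\Delta_0+m^{-m/2}e^{O(m)}$, with matching upper and lower bounds. For arbitrary laws we prove that $2+k\sigma^2$ suffices, and that linear dependence on $k$ is then unavoidable.

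## 1. Introduction

### The model

Fix distinct centers $\gamma_1,\dots,\gamma_k\in\mathbb R^m$, where $k\ge2$. Put $\Delta_{ab}=\|\gamma_a-\gamma_b\|$ and $\Delta=\min_{a\ne b}\Delta_{ab}$. Partition $\{1,\dots,N\}$ into clusters $\Gamma_a$ of sizes $n_a$. For $i\in\Gamma_a$ let $x_i=\gamma_a+r_i$. The $r_i$ are independent, and $r_i$ has a mean-zero law $\mathcal D_a$ on the closed unit ball, with covariance $\Sigma_a$.

With $D_{ij}=\|x_i-x_j\|^2$, the Peng–Wei relaxation [10] of $k$-means is

$$
\text{minimize }\langle D,X\rangle\quad\text{subject to}\quad \operatorname{Tr}X=k,\quad X\mathbf 1=\mathbf 1,\quad X\ge0,\quad X\succeq0 .
$$

The planted solution is $X^\star=\sum_a n_a^{-1}\mathbf 1_{\Gamma_a}\mathbf 1_{\Gamma_a}^\top$. The SDP *succeeds* if $X^\star$ is its unique minimizer. It *fails* if $X^\star$ is not a minimizer.

In the *standard model*, used in [1, 7], every $n_a$ equals $n$ and every $\mathcal D_a$ equals one rotation-invariant law $\mathcal D$. Its covariance is $\sigma^2I$ with $\sigma^2\le1/m$. We put

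$$
\Delta_0=1+\sqrt{1+2\sigma^2},\qquad\text{so that}\qquad \Delta_0(\Delta_0-2)=2\sigma^2 .
$$

"With high probability" (w.h.p.) means with probability $1-e^{-\Omega(n)}$ as $n\to\infty$, with the centers and laws fixed.

### Previous results

The best previous conditions for the standard model that we know of are as follows.

| Source | Condition | Conclusion |
|---|---|---|
| Awasthi et al. [1] | $\Delta>2\sqrt2\,(1+1/\sqrt m)$ | success |
| Iguchi, Mixon, Peterson, Villar [7] | $\Delta>2+k^2/m$ | success |
| Li, Li, Ling, Strohmer, Wei [9] | $\Delta>2+\sqrt{2k\sigma^2}$ | success |
| [9, Corollary 4.3] | $\Delta<\Delta_0$, and $\operatorname{supp}\mathcal D$ meets the unit sphere | failure |

See also the summary in [5, §2.2]. The authors of [9] conjectured that $\Delta\ge2+O(1/m)$ suffices for large $N$, with no dependence on $k$. None of the sufficient conditions above even tends to $2$ when $\sigma^2\asymp1/m$ and $k\gtrsim m$.

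The results for Gaussian and sub-Gaussian mixtures in [2, 6] require a separation that grows with $N$, so they concern a different regime. For $k=2$, a linear programming relaxation succeeds when $\Delta>1+\sqrt3$ [4].

### New results

**Theorem A.** *There is an absolute constant $c>0$, and for each $\beta\ge1$ a constant $C=C(\beta)$, such that the following holds for all $m\ge1$, $k\ge2$ and $\epsilon\in(0,1]$. Let each $\mathcal D_a$ be rotation-invariant with covariance $\sigma_a^2I$. Suppose $n\le n_a\le\beta n$ for all $a$, and put $v=\max_a n_a\sigma_a^2$. If*

$$
\Delta_{ab}(\Delta_{ab}-2)\ \ge\ v\Big(\frac1{n_a}+\frac1{n_b}\Big)+Ce^{-cm}+\epsilon\qquad\text{for all }a\ne b,\tag{1}
$$

*then the SDP succeeds with probability at least $1-6Ne^{-n\epsilon^2/C}$.*

When the supports meet the unit sphere, (1) without its last two terms is the large-sample form of the necessary condition in [9, Theorem 3.3]. That condition is therefore sufficient up to an exponentially small error.

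**Corollary.** *There are absolute constants $C,c,m_1>0$ such that, in the standard model and for every $k$, the SDP succeeds w.h.p. under any one of the following conditions:*

- $\Delta>\Delta_0+Ce^{-cm}$;
- $\Delta\ge2+C/m$;
- $\Delta\ge2+1/m$ *and* $m\ge m_1$.

Indeed, the first term on the right of (1) is then $2\sigma^2\le2/m$. The function $\Delta(\Delta-2)$ has derivative at least $2$ for $\Delta\ge2$, and it equals $2/m+1/m^2$ at $\Delta=2+1/m$.

This proves the conjecture of [9] for rotation-invariant laws. For uniform laws we also determine the order of the error term. In particular, $\Delta_0$ is not the exact threshold.

**Theorem B.** *There is an absolute constant $C$ with the following property. Consider the standard model with $\mathcal D$ uniform on the unit ball or on the unit sphere. For every $m$, every $k$ and every arrangement of the centers:*

(a) *if $\Delta\ge\Delta_0+(C/m)^{m/2}$, the SDP succeeds w.h.p.;*

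(b) *if $\Delta\le\Delta_0+(Cm)^{-m/2}$, the SDP fails w.h.p.*

We do not compute the constants in Theorems A and B. The next result is fully explicit and needs no symmetry.

**Theorem C.** *Let $n_a=n$ for all $a$, and allow arbitrary mean-zero laws on the unit ball with $\Sigma_a\preceq\sigma^2I$.*

(a) *If $\Delta>2+k\sigma^2$, the SDP succeeds w.h.p.*

(b) *For $k=2$ and every $\sigma\in(0,1]$, there are such laws for which the SDP fails w.h.p. whenever $\Delta<2+2\sigma^2$.*

(c) *For $2\le k\le m$, there is a common law with covariance $I/m$, and there are centers with $\Delta=2+k/(10m)$, for which the SDP fails w.h.p.*

Part (a) replaces $k^2/m$ in [7] by $k/m$ for all $k$ and $m$. It improves on the bound of [9] whenever that bound is below $4$, the separation above which distance thresholding already works. Part (c) shows that the conjecture does not extend to all isotropic laws.

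For $m=1$, $k=2$ and $\mathcal D$ uniform on $\{\pm1\}$, parts (a) and (b) show that the threshold is exactly $4$. This was suspected in [7, §2.3].

### Method

We use the duality framework of [1, 7, 9] with a different certificate. We start from the multiplier that makes the dual slack matrix block diagonal. This choice loses nothing as $k$ grows, but it is infeasible because some of its entries are negative. The Kabatiansky–Levenshtein bound for spherical codes implies that these entries are exponentially rare, even after summing over all neighboring balls. We then repair them by a perturbation of exponentially small norm.

## 2. Duality and concentration

We write $\|\cdot\|$ for Euclidean and operator norms, and $|\cdot|$ for the entrywise absolute value of a vector or matrix. For an $N\times N$ matrix $H$, let $H^{ab}$ be its $\Gamma_a\times\Gamma_b$ block. For $i\in\Gamma_a$, let $H[i,b]\in\mathbb R^{\Gamma_b}$ be row $i$ of that block, viewed as a column vector. For a vector $f$, let $f_a$ be its restriction to $\Gamma_a$. Put $\Lambda=\operatorname{span}\{\mathbf 1_{\Gamma_a}\}$.

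Let $\bar x_a$ be the centroid of cluster $a$, and put $y_i=x_i-\bar x_a$ for $i\in\Gamma_a$. Let $Y_a$ be the $m\times n_a$ matrix with columns $y_i$. Given $z\in\mathbb R$, define for $i\in\Gamma_a$ and $j\in\Gamma_b$

$$
\zeta_{ab}=\frac z2\Big(\frac1{n_a}+\frac1{n_b}\Big),\qquad K_{ij}=\|x_i-x_j\|^2-\|y_i\|^2-\|y_j\|^2-\zeta_{ab}.
$$

Expanding the square gives

$$
K_{ij}=u_{ib}-2\langle x_i-\bar x_b,\,y_j\rangle,\qquad u_{ib}:=\|x_i-\bar x_b\|^2-\|y_i\|^2-\zeta_{ab}.\tag{2}
$$

Thus $u_{ib}$ is the mean of the entries of $K[i,b]$. On the diagonal blocks,

$$
(zI+K)^{aa}=z\big(I-\mathbf 1\mathbf 1^\top/n_a\big)-2Y_a^\top Y_a.\tag{3}
$$

Call $F$ a *correction* if it is symmetric, its diagonal blocks vanish, and every block has zero row and column sums. The next lemma is a reformulation of the optimality conditions in [1, 7, 9].

**Lemma 1.**

(a) *Suppose that for some $z$ and some correction $F$, the off-diagonal blocks of $K+F$ are nonnegative and*

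$$
q(f):=z\|f\|^2-2\sum_a\|Y_af_a\|^2-f^\top Ff>0\qquad\text{for all nonzero } f\perp\Lambda .
$$

*Then the SDP succeeds.*

(b) *Suppose all $n_a\ge2$ and $X^\star$ is a minimizer. Then there are $z$ and $Q\succeq0$ such that $Q$ vanishes on $\Lambda$ and $Q\le zI+K$ entrywise, with equality on the diagonal blocks. In particular, $z\ge2\|Y_a\|^2$ for all $a$, and $u_{ib}\ge0$ whenever $i\notin\Gamma_b$.*

*Proof.* (a) Let $B$ equal $K+F$ on the off-diagonal blocks and $0$ on the diagonal blocks. Put $Q=zI+K-B$. By (3) and the hypothesis, $Q\succeq0$ and $\ker Q=\Lambda$.

The matrix $K-D$ has the form $\alpha\mathbf 1^\top+\mathbf 1\alpha^\top$. Hence $\langle D,X\rangle$ and $\langle Q+B,X\rangle$ differ by a constant on the feasible set. The latter is nonnegative there and vanishes at $X^\star$. So $X^\star$ is a minimizer, and the range of every minimizer $X$ lies in $\Lambda$. Since $X$ is stochastic, its eigenvalues are at most $1$. Its trace is $k=\dim\Lambda$, so $X=X^\star$.

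(b) The matrix $tI+(1-t)\mathbf 1\mathbf 1^\top/N$ with $t=(k-1)/(N-1)$ is strictly feasible. Strong duality gives $z$, $\alpha$ and a symmetric $B\ge0$ such that

$$
Q=zI+D+\alpha\mathbf 1^\top+\mathbf 1\alpha^\top-B\succeq0,\qquad QX^\star=0,\qquad B^{aa}=0.
$$

Multiplying $Q^{aa}$ on both sides by $I-\mathbf 1\mathbf 1^\top/n_a$ leaves it unchanged, and shows that it equals the right side of (3). Comparing diagonal entries gives $\alpha_i=-\|y_i\|^2-z/(2n_a)$. Thus $Q+B=zI+K$. The last two assertions follow from $Q^{aa}\succeq0$ and $Q^{ab}\mathbf 1=0$. ∎

We use two concentration inequalities.

- If $Z$ is a sum of independent indicators and $t\ge6\,\mathbb EZ$, then $\Pr(Z\ge t)\le2^{-t}$ (Chernoff).
- If $\xi_1,\dots,\xi_n$ are independent mean-zero vectors in a Hilbert space and $\|\xi_i\|\le2$, then $\Pr(\|\sum_i\xi_i\|\ge n\delta)\le2e^{-n\delta^2/8}$ [11, Theorem 3.5].

Apply the second to $r_i$, and to $r_ir_i^\top-\Sigma_a$ in the Frobenius norm. If all $n_a\ge n$, then with probability at least $1-4ke^{-n\delta^2/8}$,

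$$
\|\bar x_a-\gamma_a\|\le\delta\quad\text{and}\quad\Big\|\frac1{n_a}\sum_{i\in\Gamma_a}r_ir_i^\top-\Sigma_a\Big\|\le\delta\qquad\text{for all }a.\tag{4}
$$

Since $Y_aY_a^\top\preceq\sum_{i\in\Gamma_a}r_ir_i^\top$, this implies $\|Y_a\|^2\le n_a(\|\Sigma_a\|+\delta)$.

## 3. A packing estimate

This is the step that removes the dependence on $k$.

Let $A(m,\theta)$ be the largest number of unit vectors in $\mathbb R^m$ with pairwise angles at least $\theta$. The Kabatiansky–Levenshtein theorem ([8, Theorem 4]; see [3, (2.6)]) states that for fixed $0<\theta<\pi/2$,

$$
\limsup_{m\to\infty}\frac{\log A(m,\theta)}m\le(1+\nu)\log(1+\nu)-\nu\log\nu,\qquad \nu=\frac{1-\sin\theta}{2\sin\theta}.\tag{5}
$$

We also need a standard cap bound. Let $m\ge2$, let $s$ be a rotation-invariant random vector in the unit ball, and let $w$ be a unit vector. Then for $h>0$,

$$
\Pr(\langle s,w\rangle>h)\le(1-h^2)_+^{(m-1)/2}.\tag{6}
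$$

By conditioning on $\|s\|$, it suffices to check this for the unit sphere and $h<1$. There $\langle s,w\rangle$ has density proportional to $(1-t^2)^{(m-3)/2}$. In the integral over $[h,1]$, substitute $1-t^2=(1-h^2)(1-\tilde t^{\,2})$ with $\tilde t\in[0,1]$. Since $t\ge\tilde t$, we have $dt\le(1-h^2)\,d\tilde t$, which gives (6).

**Lemma 2.** *There are absolute constants $\eta\in(0,1/100]$ and $c_0,C_0>0$ with the following property. Suppose $\Delta\ge2$, and let $s_1,\dots,s_k$ be rotation-invariant random vectors in the unit ball. Then:*

(i) *for every $x\in\mathbb R^m$,*

$$
\sum_{b:\ \|x-\gamma_b\|\ge1.05}\Pr\big(\|x-\gamma_b-s_b\|^2<1+\|s_b\|^2+3\eta\big)\le C_0e^{-c_0m};
$$

(ii) *for every $b$,*

$$
\sum_{a\ne b}\Pr\big(\|\gamma_a+s_a-\gamma_b\|<1.05\big)\le C_0e^{-c_0m}.
$$

*Proof.* By comparing volumes, a ball of radius $d$ contains at most $(d+1)^m$ centers. Only centers within distance $3$ of $x$, respectively $\gamma_b$, contribute to the sums. After adjusting $C_0$, we may therefore assume that $m$ is large.

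(ii) The event forces $\Delta_{ab}<2.05$ and $\langle s_a,(\gamma_b-\gamma_a)/\Delta_{ab}\rangle>0.95$. By (6), the sum is at most $3.05^m(0.0975)^{(m-1)/2}$. This decays exponentially, because $3.05\sqrt{0.0975}<0.96$.

(i) Put $d=\|x-\gamma_b\|$ and $h_\eta(d)=(d^2-1-3\eta)/(2d)$. The event is

$$
\big\langle s_b,(x-\gamma_b)/d\big\rangle>h_\eta(d).
$$

For $0\le\eta\le1/100$, the function $h_\eta$ is positive and increasing on $[1.05,\infty)$.

We next count the centers within distance $d$ of $x$. Following [8], lift them vertically to the upper hemisphere of radius $d$ about $x$ in $\mathbb R^{m+1}$. Distances do not decrease, so there are at most $A(m+1,\theta)$ centers, where $1-\cos\theta=2/d^2$.

For $d>\sqrt2$, let $\kappa(d)$ be the right side of (5) at this angle. For $d\le\sqrt2$, put $\kappa(d)=0$. The function $\kappa$ is continuous. For each fixed $d$, the number of centers is at most $e^{(\kappa(d)+o(1))m}$, uniformly over configurations. For $d\le\sqrt2$, this follows by monotonicity from the case $d>\sqrt2$.

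We claim that

$$
e^{2\kappa(d)}\big(1-h_0(d)^2\big)_+<1\qquad\text{for }1.05\le d\le3.\tag{7}
$$

This is clear for $d\le\sqrt2$. For $d>\sqrt2$, write $\cos\theta=2p/(1+p^2)$ with $0<p<1$. Then $\nu=p^2/(1-p^2)$ and

$$
\kappa(d)=-\log(1-p^2)+\frac{2p^2}{1-p^2}\log\frac1p<-\log(1-p^2)+p,
$$

where we used $t<\sinh t$ at $t=\log(1/p)$. Also,

$$
p\le\log(1+p)+\tfrac12\log(1+p^2),
$$

because both sides vanish at $0$ and the right side has derivative $\frac1{1+p}+\frac p{1+p^2}\ge1$ on $[0,1]$. Consequently

$$
e^{2\kappa(d)}<\frac{1+p^2}{(1-p)^2}=\frac1{1-\cos\theta}=\frac{d^2}2 .
$$

Now (7) follows from the identity

$$
\frac{d^2}2\big(1-h_0(d)^2\big)=1-\frac{(d^2-3)^2}8 .
$$

By compactness and uniform continuity, there are an $\eta\in(0,1/100]$ and a partition $1.05=d_0<\dots<d_J=3$ such that

$$
e^{2\kappa(d_{l+1})}\big(1-h_\eta(d_l)^2\big)_+<1\qquad\text{for }0\le l<J.
$$

These choices are absolute. By (6), the centers with $d_l\le\|x-\gamma_b\|\le d_{l+1}$ contribute at most

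$$
e^{(\kappa(d_{l+1})+o(1))m}\big(1-h_\eta(d_l)^2\big)_+^{(m-1)/2}.
$$

Each of these $J$ quantities decays exponentially in $m$. ∎

## 4. Bad pairs and their repair

In this section the laws are rotation-invariant, $\Delta\ge2$, and $n\le n_a\le\beta n$. For $a\ne b$, we use the following terms.

- A point $i\in\Gamma_a$ is *exposed to $b$* if $\|x_i-\gamma_b\|<1.05$. Let $J_{ab}$ be the set of points of $\Gamma_a$ not exposed to $b$.
- A pair $(i,j)\in\Gamma_a\times\Gamma_b$ is *regular* if it lies in $J_{ab}\times J_{ba}$, and *irregular* otherwise.
- A regular pair is *close* if $\|x_i-x_j\|^2<\|r_i\|^2+\|r_j\|^2+3\eta$.

Let $W$ be the symmetric $0/1$ matrix that marks the irregular pairs and the close pairs. Its diagonal blocks are zero.

Each point is exposed to at most one cluster. Otherwise three centers, including its own, would lie within distance $1.05$ of it. Their three squared pairwise distances would then sum to at most $9(1.05)^2<12$, contradicting $\Delta\ge2$.

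**Lemma 3.** *Let $6\beta C_0e^{-c_0m}\le\rho\le1/2$. With probability at least $1-2N2^{-\rho n}$:*

(i) *at most $\rho n$ points are exposed to each $b$;*

(ii) $\|W\|\le3\sqrt{\beta\rho}\,n$;

(iii) *for $i\in J_{ab}$, the entries of $W[i,b]$ have mean at most $2\rho$, and the entries of each block $W^{ab}$ have mean at most $3\rho$.*

*Proof.* The number of points exposed to $b$ is a sum of independent indicators. Conditionally on $x_i$, so is the number of $j$ for which $(i,j)$ is close. By Lemma 2 and $\|r_i\|\le1$, each sum has mean at most $\beta nC_0e^{-c_0m}\le\rho n/6$. By Chernoff's bound, all $k+N$ sums are at most $\rho n$ with the stated probability. This gives (i) and (iii).

Let $T_{ij}=1$ if $i$ is exposed to the cluster containing $j$, and $T_{ij}=0$ otherwise. Let $S$ mark the close pairs. The row sums of $T$ are at most $\beta n$ and its column sums are at most $\rho n$, so $\|T\|\le\sqrt{\beta\rho}\,n$. Similarly $\|S\|\le\rho n$. Since $0\le W\le T+T^\top+S$, we obtain (ii). ∎

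Suppose that (4) holds with $\delta\le\eta/6$, and that $0\le\zeta_{ab}\le\eta$ for all $a,b$. Then $\|y_i\|^2\le\|r_i\|^2+3\delta$, so

$$
K_{ij}\ge\|x_i-x_j\|^2-\|r_i\|^2-\|r_j\|^2-2\eta.
$$

An irregular pair has $\|x_i-x_j\|<2.05$. Therefore

$$
(\eta-K_{ij})_+\le5W_{ij}\ \text{ on regular pairs},\qquad |K_{ij}|\le5\ \text{ on irregular pairs}.\tag{8}
$$

We will alter $K$ on the pairs marked by $W$. The next lemma restores the row and column sums afterwards.

**Lemma 4.** *Assume the conclusions of Lemma 3. For $a\ne b$, let $R_{ab}$ be a $\Gamma_a\times\Gamma_a$ matrix such that $\mathbf 1^\top R_{ab}=\mathbf 1^\top$, its rows outside $J_{ab}$ vanish, and its entries have absolute value at most $L/n_a$. Let $H$ be symmetric with $|H|\le MW$. Define*

$$
F^{aa}=0,\qquad F^{ab}=(I-R_{ab})H^{ab}(I-R_{ba})^\top .
$$

*Then $F$ is a correction, and:*

(i) *for every $f$, we have $|f^\top Ff|\le\psi^\top|H|\psi$ with $\psi=(I+LX^\star)|f|$; in particular $\|F\|\le3(1+L)^2M\sqrt{\beta\rho}\,n$;*

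(ii) $|F_{ij}-H_{ij}|\le(4L+3L^2)M\rho$ *on regular pairs;*

(iii) *if $i\in\Gamma_a$ is exposed to $b$, then $F[i,b]=(I-R_{ba})H[i,b]$.*

*Proof.* Symmetry is immediate. The row and column sums vanish because $\mathbf 1^\top(I-R_{ab})=0$.

Entrywise, $|F|\le(I+LX^\star)|H|(I+LX^\star)$. Together with Lemma 3(ii), this gives (i).

For (ii), expand the product and apply Lemma 3(iii). At a regular pair, $R_{ab}H^{ab}$ and $H^{ab}R_{ba}^\top$ are each at most $2LM\rho$ in absolute value, and $R_{ab}H^{ab}R_{ba}^\top$ is at most $3L^2M\rho$.

Part (iii) holds because row $i$ of $R_{ab}$ is zero. ∎

The simplest admissible choice is

$$
R^0_{ab}=\frac{\mathbf 1_{J_{ab}}\mathbf 1^\top}{\#J_{ab}}.
$$

It has $L=2$, since $\#J_{ab}\ge n_a/2$.

## 5. Proof of Theorem A

Condition (1) implies $\Delta>2$. Put $c=c_0/2$ and $C_1=540\beta\sqrt{6C_0}$. Choose $m_0=m_0(\beta)$ so that $C_1e^{-cm}\le\eta/2$ and $2\beta/m\le\eta/2$ for all $m\ge m_0$. We take $C\ge C_1$.

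**The case $m<m_0$.** Take $z=3\beta n$ and $F=0$. Since $\|Y_a\|^2\le\beta n$, the form $q$ is positive definite. Since $\|y_i\|\le2$, the off-diagonal blocks satisfy

$$
K_{ij}\ge(\Delta_{ab}-2)^2-8-3\beta.
$$

By (1), this is nonnegative if $C$ is large enough in terms of $\beta$. Lemma 1(a) applies.

**Parameters for $m\ge m_0$.** Set

$$
\tau=\min\{\eta/2,\ \epsilon+C_1e^{-cm}\},\qquad z=2v+\frac{\tau n}2,\qquad\delta=\frac\tau{10\beta},\qquad\rho=\frac{\tau^2}{540^2\beta}.
$$

Since $\tau\ge C_1e^{-cm}$, Lemma 3 applies. Since $\tau\ge\eta\epsilon/2$, the event (4) and the conclusions of Lemma 3 hold together with probability at least $1-6Ne^{-n\epsilon^2/C}$, for a suitable $C(\beta)$. We work on this event.

Using $v\le\beta n/m$, we have

$$
0\le\zeta_{ab}\le v\Big(\frac1{n_a}+\frac1{n_b}\Big)+\frac\tau2\le\eta,
$$

so (8) holds. If $i\in\Gamma_a$ is exposed to $b$, then $\Delta_{ab}<2.05$, and (1) gives

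$$
u_{ib}\ge(\Delta_{ab}-1-\delta)^2-(1+\delta)^2-\zeta_{ab}\ge\Delta_{ab}(\Delta_{ab}-2)-5\delta-\zeta_{ab}\ge0.\tag{9}
$$

**The correction.** Define $H_{ij}=(\eta-K_{ij})_+$ on regular pairs, $H_{ij}=-K_{ij}$ on irregular pairs, and $H^{aa}=0$. By (8), $|H|\le5W$. Let $F$ be given by Lemma 4 with the matrices $R^0_{ab}$.

**Nonnegativity.** On regular pairs, Lemma 4(ii) gives $K_{ij}+F_{ij}\ge\eta-100\rho>0$. If $i\in\Gamma_a$ is exposed to $b$, then $H[i,b]=-K[i,b]$. By Lemma 4(iii) and (9),

$$
(K+F)[i,b]=R^0_{ba}K[i,b]=\frac{n_bu_{ib}}{\#J_{ba}}\mathbf 1_{J_{ba}}\ge0.
$$

By symmetry, this covers all irregular pairs.

**Positive definiteness.** Lemma 4(i) gives $\|F\|\le135\sqrt{\beta\rho}\,n=\tau n/4$. By (4), $2\|Y_a\|^2\le2v+\tau n/5$. Hence

$$
q(f)\ge\Big(\frac12-\frac15-\frac14\Big)\tau n\|f\|^2>0\qquad\text{for }f\ne0.
$$

Lemma 1(a) completes the proof. ∎

## 6. Proof of Theorem B(a)

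The form $z\|f\|^2-2\sum_a\|Y_af_a\|^2$ is nearly degenerate only in the directions of linear functions of the data. We therefore build a correction that annihilates these directions, except for a contribution from a very small set of points.

For both uniform laws, every unit vector $w$ and every $0<h<1$,

$$
\Pr(\langle r,w\rangle\ge h)\ge\frac{1-h}{2m}(1-h^2)^{(m-1)/2}.\tag{10}
$$

For the ball, the cap contains a cone of height $1-h$ and base radius $\sqrt{1-h^2}$, while the ball lies in a cylinder of height $2$ and radius $1$. Comparing volumes gives (10). Radial projection to the sphere can only increase the probability.

By the Corollary, any bounded range of dimensions can be handled by enlarging $C$. We therefore assume that $m$ exceeds a large absolute constant. In particular $1/(2m)\le\sigma^2\le1/m$. All implied constants in this section are absolute.

Let $\tau\in(0,\sigma^2]$ be a number to be chosen at the end, and assume $\Delta(\Delta-2)\ge2\sigma^2+\tau$. Put

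$$
z=(2\sigma^2+\tau/2)n,\qquad\rho=6C_0e^{-c_0m},\qquad\delta=\min\{\tau/10,\rho\},\qquad M=e^{c_0m/4}.
$$

With high probability, (4) and the conclusions of Lemma 3 hold, with $\beta=1$. As in Section 5, we then have (8), (9), and

$$
2\|Y_a\|^2\le(2\sigma^2+\tau/5)n.\tag{11}
$$

### Step 1: a repair that preserves first moments

Let $\phi_i=(1,r_i/\sigma)\in\mathbb R^{m+1}$, so that $\|\phi_i\|^2\le3m$. Let

$$
V_a=\big\{(\langle\xi,\phi_i\rangle)_{i\in\Gamma_a}:\ \xi\in\mathbb R^{m+1}\big\},\qquad V=\bigoplus_aV_a.
$$

The space $V_a$ is spanned by $\mathbf 1$ and the rows of $Y_a$.

Put $G_{ab}=\sum_{i\in J_{ab}}\phi_i\phi_i^\top$. By (4) and Lemma 3(i), $\|G_{ab}/n-I\|=O(m\rho)$. Hence $G_{ab}\succeq(n/2)I$. It follows that

$$
\ell_i^2\le6m\|\ell\|^2/n\qquad\text{for all }\ell\in V_a\text{ and }i\in\Gamma_a.\tag{12}
$$

Define

$$
(R^1_{ab})_{ii'}=\mathbf 1\{i\in J_{ab}\}\,\phi_i^\top G_{ab}^{-1}\phi_{i'}.
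$$

Then $\ell^\top R^1_{ab}=\ell^\top$ for $\ell\in V_a$, and $R^1_{ab}g=0$ for $g\perp V_a$. These matrices satisfy the hypotheses of Lemma 4 with $L=6m$, and every correction they produce vanishes on $V$.

### Step 2: nonnegative replacements for exposed rows

By (10), we can fix an absolute $h\in(0,1/2)$ such that $\Pr(\langle r,w\rangle\ge h)\ge3/M$ for all large $m$.

By the Vapnik–Chervonenkis inequality [12], the empirical frequencies of all half-spaces in $\mathbb R^m$ are w.h.p. simultaneously within any fixed positive tolerance of their probabilities. Take the tolerance $1/M$, and note that $\rho\le1/M$. Then w.h.p., for all $a\ne b$ and every unit vector $w$, at least $n/M$ indices $j\in J_{ba}$ satisfy $\langle r_j,w\rangle\ge h$.

Consequently, the compact convex set

$$
\Big\{\sum_{j\in J_{ba}}\lambda_jr_j:\ 0\le\lambda_j\le M/n,\ \sum_j\lambda_j=1\Big\}
$$

has support function at least $h$ in every unit direction. It therefore contains the ball of radius $h$ about $0$. The corresponding set with $y_j$ in place of $r_j$ contains the ball of radius $h/2$, because $\delta\le h/2$.

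Call a point $i$ exposed to $b$ *critical for $b$* if $\|x_i-\gamma_b\|<1+6/(hm)$. Suppose $i\in\Gamma_a$ is exposed to $b$ but not critical. Since $\delta\le1/(10m)$ and $\zeta_{ab}\le5/(2m)$,

$$
2\ge u_{ib}\ge\Big(1+\frac6{hm}-\delta\Big)^2-(1+\delta)^2-\zeta_{ab}\ge\frac6{hm}.
$$

By (2) and (11),

$$
\Big\|\frac1n\sum_{j\in\Gamma_b}K_{ij}y_j\Big\|=\frac2n\big\|Y_bY_b^\top(x_i-\bar x_b)\big\|\le\frac3m\le\frac h2u_{ib}.
$$

We can thus choose weights $\lambda_j$ as above with $nu_{ib}\sum_j\lambda_jy_j=\sum_jK_{ij}y_j$. Put $\widetilde K[i,b]=nu_{ib}\lambda$, extended by zero outside $J_{ba}$. This vector has the same sum and first moments as $K[i,b]$. Therefore

$$
0\le\widetilde K[i,b]\le2M\,\mathbf 1_{J_{ba}},\qquad \widetilde K[i,b]-K[i,b]\perp V_b.\tag{13}
$$

If $i$ is critical for $b$, put $\widetilde K[i,b]=0$.

### Step 3: the first correction

Define a symmetric matrix $H_1$ with zero diagonal blocks as follows. On regular pairs it equals $(\eta-K_{ij})_+$. For $i$ exposed to $b$, set $H_1[i,b]=\widetilde K[i,b]-K[i,b]$, and define the corresponding column by symmetry. Where an exposed row meets an exposed column, both rules give $-K_{ij}$, so the definition is consistent.

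By (8) and (13), $|H_1|\le7MW$. Let $F_1$ be the correction produced from $H_1$ by the matrices $R^1_{ab}$, and put $B_1=K+F_1$. Then $F_1$ vanishes on $V$, and Lemma 4(i) gives

$$
\|F_1\|=O\big(m^2M\sqrt\rho\,n\big)=O\big(m^2e^{-c_0m/4}n\big)\le\sigma^2n.\tag{14}
$$

Parts (ii) and (iii) of Lemma 4 give three further facts.

- On regular pairs, $B_1\ge\eta-O(m^2M\rho)\ge\eta/2$.
- If $i$ is exposed to $b$ but not critical, then $B_1[i,b]=\widetilde K[i,b]\ge0$, by (13).
- If $i\in\Gamma_a$ is critical for $b$, then $B_1[i,b]=R^1_{ba}K[i,b]$. This vector has sum $nu_{ib}\ge0$, and its entries have absolute value at most $30m$.

### Step 4: the second correction

Let $T'_{ij}=1$ if $i$ is critical for the cluster containing $j$, and $T'_{ij}=0$ otherwise. Let $H_2=-B_1$ on the support of $T'+T'^\top$, and $H_2=0$ elsewhere. Then

$$
|H_2|\le30mW\qquad\text{and}\qquad|H_2|\le30m(T'+T'^\top).
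$$

Let $F_2$ be the correction produced from $H_2$ by the matrices $R^0_{ab}$, and put $F=F_1+F_2$. We check that the off-diagonal blocks of $K+F=B_1+F_2$ are nonnegative.

- On regular pairs, $B_1+F_2\ge\eta/2-600m\rho>0$.
- If $i\in\Gamma_a$ is exposed to $b$ but not critical, then $B_1[i,b]$ is supported on $J_{ba}$. Hence $H_2[i,b]=0$, and this nonnegative row is unchanged.
- If $i\in\Gamma_a$ is critical for $b$, its row becomes $R^0_{ba}B_1[i,b]=nu_{ib}\mathbf 1_{J_{ba}}/\#J_{ba}\ge0$.

### Step 5: positive definiteness

If $i\in\Gamma_a$ is critical for $b$, then $\Delta_{ab}<2.05$ and

$$
\big\langle r_i,(\gamma_b-\gamma_a)/\Delta_{ab}\big\rangle>1-\frac6{hm}.
$$

Put

$$
p=6\cdot3.05^m\Big(\frac{12}{hm}\Big)^{(m-1)/2}.
$$

By (6), the volume bound on the number of neighbors, and Chernoff's bound, two counts are controlled w.h.p.: each cluster contains at most $pn$ critical points, and at most $pn$ points are critical for each $b$. The second gives $\|T'\|\le\sqrt p\,n$.

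Write $f=\ell+g$ with $\ell\in V$ and $g\perp V$. Since $Y_ag_a=0$ and $F_1\ell=0$, (11) and (14) give

$$
z\|f\|^2-2\sum_a\|Y_af_a\|^2-f^\top F_1f\ge n\Big(\frac\tau4\|f\|^2+\sigma^2\|g\|^2\Big).\tag{15}
$$

Let $\psi=(I+2X^\star)|f|$, so that $\|\psi\|\le3\|f\|$. Let $\psi'$ be the restriction of $\psi$ to the critical points. By (12) and the first count,

$$
\|\psi'\|\le\|g\|+\sqrt{6mp}\,\|\ell\|+2\sqrt p\,\|f\|\le\|g\|+5\sqrt{mp}\,\|f\|.
$$

Only critical points index nonzero rows of $T'$. Lemma 4(i) and the AM–GM inequality therefore give

$$
\begin{aligned}
|f^\top F_2f|\le60m\,\psi^\top T'\psi
&\le180m\sqrt p\,n\,\|f\|\big(\|g\|+5\sqrt{mp}\,\|f\|\big)\\
&\le n\big(\sigma^2\|g\|^2+C_2m^3p\|f\|^2\big)
\end{aligned}
$$

for an absolute constant $C_2$.

Choose $\tau=5C_2m^3p$. Then $\tau\le(C/m)^{m/2}$ for an absolute $C$, and $\tau\le\sigma^2$ for large $m$. Combining the last estimate with (15) gives $q(f)>0$ for $f\ne0$. Finally, $\Delta\ge\Delta_0+\tau$ implies our assumption $\Delta(\Delta-2)\ge2\sigma^2+\tau$. Lemma 1(a) completes the proof. ∎

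## 7. Proof of Theorem B(b)

In the lower-bound arguments, all $n_a$ equal $n$, and we write $\zeta=z/n$. We work on the event that the finitely many empirical means, second moments, frequencies and maxima used are within $\delta$ of their limits. For fixed $\delta>0$, this event holds w.h.p. The symbol $o(1)$ now denotes an error that tends to zero with $\delta$, uniformly on this event. To prove failure w.h.p., it suffices to show that optimality of $X^\star$ gives a contradiction for small $\delta$.

Suppose $X^\star$ is optimal, and take $z$ and $Q$ from Lemma 1(b). Let $a,b$ be a closest pair of clusters. Put $w=(\gamma_b-\gamma_a)/\Delta$ and $t_i=\langle r_i,w\rangle$. For $i\in\Gamma_a$,

$$
0\le u_{ib}=\Delta^2-2\Delta t_i-\zeta+o(1).
$$

If $w\in\operatorname{supp}\mathcal D_a$, then $\max_{i\in\Gamma_a}t_i=1-o(1)$. In that case

$$
2\|\Sigma_a\|-o(1)\le\zeta\le\Delta(\Delta-2)+o(1).\tag{16}
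$$

This is the necessary condition of [9]. We now strengthen it.

**Proposition 5.** *In the standard model, suppose the support of $\mathcal D$ meets the unit sphere. Put $\omega=\Pr(\langle r,e_1\rangle\ge1-\sigma^2/12)>0$. If*

$$
\Delta(\Delta-2)<2\sigma^2+\tfrac25\omega,
$$

*then the SDP fails w.h.p.*

*Proof.* Put $\epsilon=\Delta(\Delta-2)-2\sigma^2$. If $\epsilon<0$, then (16) is already a contradiction. So assume $0\le\epsilon<2\omega/5$. Symmetry and Chebyshev's inequality give $\omega\le\sigma^2$. Hence $\epsilon\le\sigma^2/2$ and $2<\Delta<3$.

Let $f$ be the indicator of $U=\{i\in\Gamma_a:t_i\ge1-\sigma^2/12\}$. Let $\xi_j=1-\langle r_j,w\rangle$ for $j\in\Gamma_b$, and $\xi_j=0$ elsewhere. Both vectors are nonnegative. On $\Gamma_b$, the vector $\xi$ differs from $-Y_b^\top w$ by a constant. By (3) and (16),

$$
\frac{f^\top Qf}{n^2}\le\frac52\sigma^2\omega+o(1),\qquad
\frac{\xi^\top Q\xi}{n^2}=\zeta\sigma^2-2\sigma^4+o(1)\le\epsilon\sigma^2+o(1).
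$$

For $i\in U$, (16) gives $u_{ib}\le\epsilon+\Delta\sigma^2/6+o(1)\le\sigma^2+o(1)$. By (2),

$$
\frac1n\sum_{j\in\Gamma_b}K_{ij}\xi_j=u_{ib}-2\sigma^2(\Delta-t_i)+o(1)\le-\sigma^2+o(1).
$$

Since $Q^{ab}\le K^{ab}$, we obtain $f^\top Q\xi/n^2\le-\omega\sigma^2+o(1)$. The Cauchy–Schwarz inequality for $Q\succeq0$ now gives

$$
\omega^2\sigma^4\le\tfrac52\,\omega\epsilon\sigma^4+o(1).
$$

This contradicts $\epsilon<2\omega/5$. ∎

For the two uniform laws, $\sigma^2\ge1/(3m)$, so (10) gives

$$
\omega\ge\frac1{2m}(36m)^{-(m+1)/2}.
$$

If $\Delta\le\Delta_0+t$ with $0\le t\le1$, then $\Delta(\Delta-2)\le2\sigma^2+5t$. For a large absolute $C$, the choice $t=(Cm)^{-m/2}$ satisfies $5t<2\omega/5$ for every $m\ge1$. This proves Theorem B(b). ∎

## 8. Proof of Theorem C

**(a)** Let $d_{ab}=\|\bar x_a-\bar x_b\|$ and $d=\min_{a\ne b}d_{ab}$. Apply (4) with a small $\delta$, and rescale the data by $(1+\delta)^{-1}$. Rescaling does not change the minimizers of the SDP. It therefore suffices to prove success under the deterministic assumptions

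$$
\|y_i\|\le1,\qquad\|Y_a\|^2\le ns^2,\qquad d>2+ks^2
$$

for some $s\ge0$.

Put $z=nd(d-2)$ and $w_{ab}=(\bar x_b-\bar x_a)/d_{ab}$. For $i\in\Gamma_a$ and $j\in\Gamma_b$ with $a\ne b$, write $t=\langle y_i,w_{ab}\rangle$ and $t'=\langle y_j,w_{ba}\rangle$. Define

$$
F_{ij}=2\langle y_i,y_j\rangle+2d\,tt',
$$

and put $F^{aa}=0$. This is a correction, because the $y_i$ sum to zero in each cluster. Since $t,t'\le1$ and $d_{ab}\ge d>2$,

$$
K_{ij}+F_{ij}=d_{ab}^2-2d_{ab}(t+t')-d(d-2)+2d\,tt'\ \ge\ 2d(1-t)(1-t')\ \ge\ 0.
$$

For closest pairs, this is essentially the rank-one multiplier of [7]. The gain comes from the following estimate of $q$.

Put $p_a=Y_af_a$. Let $O_{aa}=I$, and for $a\ne b$ let $O_{ab}=I-2w_{ab}w_{ab}^\top$. These matrices are orthogonal. Then

$$
\begin{aligned}
q(f)&=z\|f\|^2-2\Big\|\sum_ap_a\Big\|^2+2d\sum_{a\ne b}\langle p_a,w_{ab}\rangle\langle p_b,w_{ab}\rangle\\
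&=z\|f\|^2+(d-2)\Big\|\sum_ap_a\Big\|^2-d\sum_{a,b}\langle p_a,O_{ab}p_b\rangle\\
&\ge z\|f\|^2-dk\sum_a\|p_a\|^2\\
&\ge nd\,(d-2-ks^2)\|f\|^2.
\end{aligned}
$$

Lemma 1(a) applies.

**A necessary inequality for (b) and (c).** We use the conventions of Section 7, and assume the support condition needed for (16). Suppose each $\mathcal D_a$ has an atom of mass $\omega\le1/k$ at a unit vector $v_a$. Suppose also that the points $\gamma_a+v_a$ all have the same pairwise distance $\lambda$.

Let $f$ be the indicator of the sample points at these $k$ locations. If $X^\star$ is optimal, Lemma 1(b) gives

$$
0\le\frac{f^\top(zI+K)f}{n^2}=k\omega\zeta+\omega^2\big(k(k-1)\lambda^2-k^2(2+\zeta)\big)+o(1).
$$

Together with (16), this shows that the SDP fails w.h.p. unless

$$
\Delta(\Delta-2)\Big(\frac1\omega-k\Big)\ge2k-(k-1)\lambda^2.\tag{17}
$$

**(b)** Let $w=(\gamma_2-\gamma_1)/\Delta$. Let $\mathcal D_1$ put mass $\omega=\sigma^2/(1+\sigma^2)$ at $w$ and the remaining mass at $-\sigma^2w$. Let $\mathcal D_2$ be its reflection through the origin. Both laws have mean zero and covariance $\sigma^2ww^\top$.

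Here $\lambda=|\Delta-2|$, and (17) reads

$$
\Delta(\Delta-2)(\sigma^{-2}-1)\ge\Delta(4-\Delta).
$$

This is equivalent to $\Delta\ge2+2\sigma^2$.

**(c)** Let $\mathcal D$ be the equal mixture of the uniform law on the unit sphere and the uniform law on $\{\pm e_1,\dots,\pm e_m\}$. It has mean zero and covariance $I/m$, and its support is the whole sphere.

Take $\gamma_a=\Delta e_a/\sqrt2$ with $\Delta=2+k/(10m)\le2.1$, and take $v_a=-e_a$. Then $\omega=1/(4m)$ and $\lambda=\Delta-\sqrt2<1$. The left side of (17) is at most $0.84k$, while the right side exceeds $k$. So the SDP fails w.h.p. ∎
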